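\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Sharp regularity for WKB-methods: The simple turning point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth $\mu$ must be for the connection formula at a simple
turning point of $\e^2x''+\mu(t)x=0$. If $\mu'$ has modulus of continuity
$\omega$, the error is at most of order
$\int_\e^{\e^{2/3}}\omega(\ell)\,d\ell/\ell$, and this order is attained for
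every $\omega$. The formula therefore holds throughout the class if and only if
$\omega(\ell)\log(1/\ell)\to0$. In particular it can fail for $C^1$ potentials,
as can the Bohr--Sommerfeld rule and the sharp Weyl law. Nevertheless, it holds
at almost every energy, even below $C^1$. Finally, the unstable manifold has a
representation that is $C^M$ in $\e$ when $\mu\in C^{2M+1}$, and no smaller
H\"older exponent suffices.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
\e^2x''+\mu(t)x=0,\qquad t\in I=[a,b],\quad a<0<b,\quad 0<\e\ll1,
\end{equation}
where $\mu(t)$ has the sign of $t$ and $\mu'(0)>0$. With $y=\e x'$ it becomes
the slow-fast system $\dot x=y$, $\dot y=-\mu(t)x$, $\dot t=\e$, which is
hyperbolic for $t<0$ and elliptic for $t>0$. The unstable manifold $W^u$ of the
hyperbolic side arrives at $t=b$ as a line
\begin{equation}\label{eq:conn}
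W^u(b)=\operatorname{span}
\begin{pmatrix}\cos\theta\\-\sqrt{\mu(b)}\sin\theta\end{pmatrix},\qquad
\theta=\frac1\e\int_0^b\sqrt{\mu}\,dt-\frac\pi4+\varphi .
\end{equation}
The \emph{connection formula} is the assertion that the phase error $\varphi$
tends to zero with $\e$.

\subsection{The Schr\"odinger equation and the connection formula}
For $\mu=E-V$, equation \eqref{eq:main} is the Schr\"odinger equation. Applying
\eqref{eq:conn} at both walls of a potential well gives the Bohr--Sommerfeld
rule, with the two phases $\pi/4$ adding up to the Maslov correction.

Kristiansen and Szmolyan \cite{KS} tracked $W^u$ across $t=0$ by blowup. Their
main result \cite[Theorem 3.1]{KS} gives a uniform Airy approximation, and
$\varphi=\cO(\e^{2/3})$, for $\mu\in C^5$. Their second result
\cite[Theorem 3.2]{KS} represents $W^u(b)$, for $\mu\in C^\infty$, by
$C^M$-functions of $\e^{1/3}$ and a parameter. They leave open how many
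derivatives of $\mu$ a given $M$ requires \cite[Remark 3.3]{KS}.

We give optimal versions of both results. The error $\cO(\e^{2/3})$ holds as
soon as $\mu'$ is Lipschitz. This is the endpoint of a scale of sharp estimates
covering all $\mu\in C^1$. For $C^M$-smoothness in $\e$ itself, the number of
$t$-derivatives required is exactly $2M+1$.

\subsection{A dynamical view of rough turning points}
The following picture motivates the results. At distance $t$ from the turning
point, solutions rotate with wavelength of order $\ell=\e/\sqrt t$. A ripple in
$\mu'$ on this scale can resonate with the rotation. If $\mu'$ has modulus of
continuity $\omega$, such a ripple can shift the phase by about $\omega(\ell)$
each time $t$ doubles. Summing from $t=\e^{2/3}$ to $t=1$ leads to
\begin{equation}\label{eq:Omega}
\Omega(\e):=\int_\e^{\e^{2/3}}\frac{\omega(\ell)}{\ell}\,d\ell .
\end{equation}
We prove that this is the true order of the worst error. A large error requires
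resonance with the given turning point, and we also prove that the turning
points for which the error does not tend to zero form a null set.

The outcome resembles the theory of Fourier series. There the Dini--Lipschitz
test is sharp and continuity does not imply convergence \cite{Zy}, while
convergence almost everywhere holds by Carleson's theorem.

\subsection{Other approaches to turning point problems}
The classical method is that of Langer and Olver \cite[Chapter 11]{Ol}. In
Yafaev's version \cite[Theorems 2.5 and 4.1]{Ya} it gives
$\varphi=\cO(\e)$ for potentials that are $C^2$, and $C^3$ near the turning
points. Under those hypotheses this rate is already better than that of
\cite{KS}; see the discussion in \cite{KS2}. The method differentiates the
Langer variable three times, which is not possible for $\mu\in C^1$. For
$\mu\in C^\infty$, Olver obtains expansions in integer powers of $\e$, and
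Sussman \cite{Su} proves that they can be differentiated in $\e$. Thus the
absence of fractional powers in the smooth case is known. The new part of
Theorem~\ref{thm:smooth} is the exact finite regularity.

For operators with rough coefficients, Bronstein and Ivrii \cite{BI} prove sharp
Weyl laws when the first derivatives have modulus of continuity
$\cO(1/\log(1/\ell))$; see \cite{Mi} for their setting and for later work. Our
upper bound for the counting function has the same threshold. We show that, for
one-dimensional Schr\"odinger operators, this threshold cannot be relaxed. We
know of no earlier counterexample of this kind, and of no earlier
almost-everywhere connection formula. Christ and Kiselev \cite{CK} obtain WKB
asymptotics at almost every energy in a different limit, namely at spatial
infinity for decaying potentials.

Several of our tools are borrowed. The transformation in
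Section~\ref{sec:split} is in the spirit of Harris and Lutz \cite{HL}. Resonant
potentials go back to von Neumann and Wigner \cite{NW}. Defining them by feedback
from the Pr\"ufer angle is a known device, see \cite{KR}, and resonant pieces are
glued at separated scales in \cite{CDS}. The $TT^*$ argument in the appendix
follows an idea of Stein and Wainger \cite{SW}. The proof of
Theorem~\ref{thm:smooth} uses Cherry's transformation \cite{Ch}, and takes from
\cite{KS} the idea of combining an inner and an outer quasi-solution.

\subsection{Overview}
Section~\ref{sec:wkb} treats the two sides of the turning point.
Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves
them, and Section~\ref{sec:disc} lists open questions. A maximal estimate is
proved in Appendix~\ref{app:max}.

\section{WKB on either side of the turning point}\label{sec:wkb}

Throughout, $\mu$ is absolutely continuous, $t\mu(t)>0$ for $t\ne0$, and
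$\delta:=\e^{2/3}$. The letters $c,C$ denote positive constants independent of
$\e$.

An \emph{unstable manifold} $W^u$ is the line bundle spanned by a nonzero
solution with $x(a)\ge0$ and $y(a)\ge0$. These data may depend on $\e$ in any
way. The definition includes the Fenichel manifolds of \cite{KS}. It also
includes the solution decaying at $-\infty$ when $\mu<0$ on the whole negative
axis. The spanning solution satisfies $x,y>0$ on $(a,0]$.

For $t>0$ put $S(t)=\int_0^t\sqrt\mu$ and $w=\mu^{1/4}x-i\mu^{-1/4}y$. Let
$\theta$ be the continuous argument of $w$ that lies in $(-\pi/2,0)$ for small
$t$, and define
\[
\varphi(t,\e)=\theta-S(t)/\e+\pi/4 .
\]
This agrees with \eqref{eq:conn}. Since
$w'=i\e^{-1}\sqrt\mu\,w+\frac{\mu'}{4\mu}\overline w$, we have
\begin{equation}\label{eq:phi}
\varphi'=\frac{\mu'}{4\mu}\cos(2S/\e+2\varphi).
\end{equation}

\begin{lemma}\label{lem:osc}
Let $K\subset(0,b]$ be a compact interval with $\int_K|\mu'|\le B\min_K\mu$.
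Every solution of \eqref{eq:phi} satisfies
\[
\operatorname{osc}_K\varphi\le\frac{C_B}{\min_K\mu}\,
\sup_{\Gamma}\Big|\int_\Gamma\mu'e^{2iS/\e}dt\Big|,
\]
where $\Gamma$ runs over the subintervals of $K$. For fixed $K$ the right side
is $o(1)$, and it is $\cO(\e)$ if $\mu'$ is Lipschitz on $K$.
\end{lemma}
\begin{proof}
We have $\varphi'=\re(h\mu'e^{2iS/\e})$ with $h=e^{2i\varphi}/(4\mu)$. By
\eqref{eq:phi}, the supremum and total variation of $h$ on $K$ are at most
$C_B/\min_K\mu$. Integration by parts gives the inequality. The last two claims
follow, in the variable $S$, from the Riemann--Lebesgue lemma and from a further
integration by parts.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $x>0$ on $[0,t_0]$, $t_0>0$. Suppose that $x=\re u$ and $y=\re(mu)$ on
$[t_0,b]$, where $u,m$ are continuous and $\im m>0$. Choose $\arg u$ continuous
with $|\arg u(t_0)|<\pi/2$. Then $|\theta-\arg u|\le\pi|m/\sqrt\mu-i|$.
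\end{lemma}
\begin{proof}
We have $\mu^{-1/4}w=u-i\re\big(u(m/\sqrt\mu-i)\big)$. This number has the same
real part as $u$. When that real part vanishes, the two imaginary parts have the
same sign, because $\im m>0$. Hence $w/u$ is never negative, and $\theta-\arg u$
is the principal argument of $\mu^{-1/4}w/u$.
\end{proof}

We write the Airy functions as
$\cA(z)=\sqrt\pi(\operatorname{Ai}-i\operatorname{Bi})(-z)$ and $A=\re\cA$. The
following facts are standard \cite[Chapter 11]{Ol}. We have $\cA''=-z\cA$ and
$\im(\overline\cA\cA')=1$, and $A,A'>0$ on $(-\infty,1]$. For $z>0$,
\begin{equation}\label{eq:airy}
\begin{aligned}
\cA(z)&=z^{-1/4}e^{i(\frac23z^{3/2}-\frac\pi4)}f_+(z^{-3/2}),\\
A(-z)&=\tfrac12z^{-1/4}e^{-\frac23z^{3/2}}f_-(z^{-3/2}),
\end{aligned}
\end{equation}
where $f_\pm\in C^\infty([0,\infty))$ have no zeros and $f_\pm(0)=1$. The branch
with $\arg\cA(0)=-\pi/3$ satisfies
$\arg\cA(z)=\frac23z^{3/2}-\frac\pi4+\cO(z^{-3/2})$ as $z\to\infty$.

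A \emph{modulus} is a continuous, nondecreasing, concave function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We write
$f\in C^{0,\omega}$ if $|f(t)-f(s)|\le C\omega(|t-s|)$, and
$\mu\in C^{1,\omega}$ if $\mu'\in C^{0,\omega}$. Every $\mu\in C^1(I)$ lies in
some $C^{1,\omega}$. By concavity, for small $\e$,
\begin{equation}\label{eq:concave}
\omega(\lambda\ell)\le\lambda\omega(\ell)\quad(\lambda\ge1),\qquad
\delta\le C\omega(\delta)\le C\Omega(\e).
\end{equation}

The Langer variable $\zeta(t)$ has the sign of $t$ and satisfies
$\frac23|\zeta|^{3/2}=|\int_0^t\sqrt{|\mu|}|$. Put $g=d\zeta/dt$ and
$H=\frac{\zeta}{2g}\frac{dg}{d\zeta}$. For $t\ne0$,
\begin{equation}\label{eq:gH}
\mu=\zeta g^2,\qquad \mu'=g^3(1+4H).
\end{equation}

\begin{lemma}\label{lem:langer}
If $\mu\in C^{1,\omega}$ and $\mu'(0)>0$, then $\zeta$ is a
$C^1$-diffeomorphism, $g$ and $H$ extend to $C^{0,\omega}$-functions of $\zeta$,
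and $H(0)=0$.
\end{lemma}
\begin{proof}
The functions $\widehat\mu=\mu/t=\int_0^1\mu'(st)\,ds$ and
$\widehat\zeta=\zeta/t=\big(\frac32\int_0^1\sqrt{s\widehat\mu(st)}\,ds\big)^{2/3}$
are positive and in $C^{0,\omega}$. So is
$g=(\widehat\mu/\widehat\zeta)^{1/2}$, and $g(0)^3=\mu'(0)$. Now use
\eqref{eq:gH}.
\end{proof}

Our examples reverse this construction. Let $H$ be continuous on $(-\infty,1]$
and zero for $\zeta\le0$, and suppose that the improper integral
$G(\zeta)=\int_0^\zeta H(s)\,ds/s$ exists. The \emph{model defined by $H$} is
\[
g=e^{2G},\qquad t=\int_0^\zeta\frac{ds}{g(s)},\qquad \mu=\zeta g^2,\qquad
b=t|_{\zeta=1}.
\]
It has $S(b)=2/3$, and $\mu(t)=t$ for $t\le0$. We equip it with the $W^u$
spanned by $x=A(t/\delta)$, $t\le0$.

\section{The turning point: main results}\label{sec:results}

The first theorem tracks $W^u$ for every $\mu\in C^1$. It does not assume that
$\Omega(\e)$ is small.

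\begin{theorem}\label{thm:upper}
Let $\mu\in C^{1,\omega}(I)$ with $\mu'(0)>0$, fix $a'\in(a,0)$, and put
$z=\e^{-2/3}\zeta(t)$. There are $C,\e_0>0$ such that the following holds for
$0<\e<\e_0$ and every choice of $W^u$.
\begin{enumerate}
\item $W^u$ is spanned by a solution which on $[a',b]$ has the form
\begin{align*}
x&=g^{-1/2}A(z)e^{\eta_1},& y&=\e^{1/3}g^{1/2}A'(z)e^{\eta_2}&&(z\le1),\\
x&=g^{-1/2}\re\big(\cA(z)e^{\eta_1}\big),&
y&=\e^{1/3}g^{1/2}\re\big(\cA'(z)e^{\eta_2}\big)&&(z>1),
\end{align*}
with $|\eta_1(t,\e)|+|\eta_2(t,\e)|\le C\Omega(\e)$.
\item $|\varphi(b,\e)|\le C\Omega(\e)$.
\end{enumerate}
The constants are uniform when $\mu$ is bounded in $C^{1,\omega}$, $\mu(t)/t$ is
bounded away from zero, and $(a,a',b)$ varies in a compact set of admissible
values.
\end{theorem}

The second theorem shows that this bound is attained for every modulus.

\begin{theorem}\label{thm:lower}
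There is $c_0>0$ with the following property. For every modulus $\omega$ and
every sequence of positive numbers tending to zero, there are a subsequence
$(\e_j)$ and a model $\mu\in C^{1,\omega}$, affine near $b$ and with
$\frac12\le\mu'\le2$, such that
\[
(-1)^j\varphi(b,\e_j)\ge c_0\,\Omega(\e_j)\qquad\text{for all }j.
\]
\end{theorem}

\begin{remark}
Since $\frac13\omega(\e)\log\frac1\e\le\Omega(\e)\le
\frac12\omega(\delta)\log\frac1\delta$, the connection formula holds for all
$\mu\in C^{1,\omega}$ if and only if
\[
\omega(\ell)\log(1/\ell)\to0\quad\text{as }\ell\to0 .
\]
If this product is unbounded, Theorem~\ref{thm:lower} and continuity in $\e$
give a $\mu$ for which every real number is a limit point of $\varphi(b,\e)$.
For $\mu\in C^{1,\alpha}$, $0<\alpha\le1$, the sharp error is of order
$\e^{2\alpha/3}$. The case $\alpha=1$ gives the error of
\cite[Theorem 3.1]{KS} with $C^{1,1}$ in place of $C^5$.
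\end{remark}

Failure is exceptional when the energy, and with it the turning point, varies.

\begin{theorem}\label{thm:ae}
Let $V$ be absolutely continuous on $[a,b]$. Let $U\subset(a,b)$ be an open
interval such that $V'\le-c<0$ almost everywhere on $U$, and $V'\in L^p(U)$ for
some $p>1$. Suppose that for each $s\in U$ the function $\mu_s(t)=V(s)-V(s+t)$,
$t\in[a-s,b-s]$, has the sign of $t$. Then for almost every $s\in U$, and hence
for almost every energy $E=V(s)$, the phase error of $\mu_s$ at $t=b-s$ tends to
zero as $\e\to0$, for every choice of $W^u$.
\end{theorem}

Next we consider smoothness in $\e$ and in a parameter $E$ from a compact
interval $D$.

\begin{theorem}\label{thm:smooth}
Let $M\ge1$.
\begin{enumerate}
\item Suppose that $\partial_t^k\partial_E^l\mu$ is continuous on $I\times D$
for $k\le2M+1$ and $l\le M$, and that $\partial_t\mu(0,E)>0$. Let the slope
$y/x$ of $W^u$ at $t=a$ be a positive $C^M$-function of
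$(\e,E)\in[0,1]\times D$. Then there is $\e_0>0$ such that, for $0<\e<\e_0$,
\begin{equation}\label{eq:rep}
W^u(b)=\operatorname{span}\begin{pmatrix}\cos(\Theta+\phi_1)\\
-\sqrt{\mu(b,E)}\,(1+\rho)\sin(\Theta+\phi_2)\end{pmatrix},\qquad
\Theta=\frac{S(b,E)}\e-\frac\pi4,
\end{equation}
where $\rho,\phi_1,\phi_2\in C^M([0,\e_0)\times D)$ vanish at $\e=0$.
\item For every $\alpha\in(0,1)$ there is a model $\mu\in C^{2M,\alpha}$,
independent of $E$, for which no such representation exists.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:third}
The proof shows that $\e^{-2/3}\rho$, $\e^{-2/3}\phi_1$ and $\e^{-2/3}\phi_2$
are $C^M$ in $(\e^{1/3},E)$. Thus item (1) contains \cite[Theorem 3.2]{KS}. By
\eqref{eq:airy}, the model in item (2) satisfies the hypothesis on the slope.
\end{remark}

Finally, call $V\in C^1(\R)$ a \emph{single well} if $V\to\infty$ at $\pm\infty$
and $V'$ has exactly one zero. Let $E_0<E_1<\cdots$ be the eigenvalues of
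$-\e^2d^2/dt^2+V$, and put
\[
\mathcal N(E,\e)=\#\{n:E_n\le E\},\qquad
J(E)=\frac1\pi\int_\R\sqrt{(E-V)_+}\,dt .
\]

\begin{cor}\label{cor:BS}
\begin{enumerate}
\item Let $V\in C^{1,\omega}_{\rm loc}$ be a single well. Uniformly for $E_n$
and $E$ in compact subsets of $(\min V,\infty)$,
\[
|J(E_n)-(n+\tfrac12)\e|\le C\e\Omega(\e),\qquad
|\mathcal N(E,\e)-J(E)/\e|\le\tfrac12+C\Omega(\e).
\]
\item For every $\omega$ there is such a well, with $\min V<0$, and there are
sequences $\e\to0$, $n\to\infty$ along which $E_n\to0$ and
\[
J(E_n)-(n+\tfrac12)\e\ge c\e\Omega(\e),\qquad
J(0)/\e-\mathcal N(0,\e)\ge\tfrac12+c\Omega(\e).
\]
If $\omega(\ell)\log(1/\ell)$ is unbounded as $\ell\to0$, one can also arrange
that $\Omega(\e)\to\infty$, so that the Weyl remainder is unbounded.
\item For every single well and almost every $E>\min V$,
\[
\limsup_{\e\to0}|\mathcal N(E,\e)-J(E)/\e|\le\tfrac12 .
\]
\end{enumerate}
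\end{cor}

\section{Proofs of main results}\label{sec:proofs}

For Theorem~\ref{thm:upper} we treat the regions $z\le-1$, $|z|\le1$ and
$z\ge1$ in turn. They correspond to the three blowup charts of \cite{KS}.

\subsection{Splitting the coefficient}\label{sec:split}
In the variable $z=\zeta/\delta$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:imp}
(gx_z)_z+zgx=0 .
\end{equation}
Put $X=g^{1/2}x$ and $Y=g^{1/2}x_z=\e^{-1/3}g^{-1/2}y$. For $z\ne0$,
\begin{equation}\label{eq:XY}
X'=Y+qX,\qquad Y'=-zX-qY,\qquad q(z)=H(\delta z)/z .
\end{equation}
For $|z|\ge1$ define
\[
\kappa(z)=\omega(\delta|z|^{-1/2})/|z| .
\]
This function decreases with $|z|$, and changes by a bounded factor when $|z|$
doubles. For fixed $B\ge1$,
\begin{equation}\label{eq:kappa}
\int_1^{B/\delta}\kappa\,dz
=2\int_{\e/\sqrt B}^{\delta}\frac{\omega(\ell)}{\ell}\,d\ell\le C\Omega(\e).
\end{equation}
Extend $H$ by constants outside $\zeta(I)$. On $|z|\ge1$, let $q_2$ be the
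piecewise linear interpolant of $q$ at the points $\pm n^{2/3}$, $n\ge1$. Put
$q_1=q-q_2$ and $q_3=q_2'+q^2-q_1^2$.

\begin{lemma}\label{lem:split}
We have $|q_1|\le C\kappa$, $|q_2|\le C\min(\omega(\delta),|z|^{-1})$ and
$|q_3|\le C|z|^{1/2}\kappa$. Moreover, $\widetilde Y=Y+q_2X$ satisfies, almost
everywhere,
\begin{equation}\label{eq:XYt}
X'=\widetilde Y+q_1X,\qquad \widetilde Y'=(-z+q_3)X-q_1\widetilde Y .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:langer}, $|q|\le C\min(1,\omega(\delta|z|))/|z|$. With
\eqref{eq:concave} this gives the bound on $q_2$. Also by \eqref{eq:concave},
$\omega(\delta|z|)\le|z|^{5/2}\kappa$, so $q^2\le C|z|^{1/2}\kappa$. The
interpolation cell containing $z$ has length comparable to $|z|^{-1/2}$. The
oscillation of $q$ on it is therefore at most
$C\kappa+C\omega(\delta|z|)|z|^{-5/2}\le C\kappa$. Hence $|q_1|\le C\kappa$ and
$|q_2'|\le C|z|^{1/2}\kappa$. Equation \eqref{eq:XYt} follows by substitution.
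\end{proof}

\subsection{Analysis in the hyperbolic region}
Let $z\le-1$. Put $m=\widetilde Y/X$, $m_0=A'/A\asymp|z|^{1/2}$ and $d=m-m_0$.
Then
\[
d'=-(m+m_0+2q_1)d+q_3-2q_1m_0 .
\]
Since $X,Y>0$, we have $m\ge q_2$. Thus $m+m_0+2q_1\ge c|z|^{1/2}$ for small
$\e$, while the forcing term is $\cO(|z|^{1/2}\kappa)$.

We start at $t=a+\e$. The slope $y/x$ satisfies $\e(y/x)'=|\mu|-(y/x)^2$, so
comparison gives $0\le y/x\le C$ there, whatever the data at $a$. Hence
$d=\cO(\e^{-1/3})$ initially. Since $\kappa$ increases with $z$ on $z\le-1$,
variation of constants gives, for $t\ge a'$,
\[
|d(z)|\le C\e^{-1/3}e^{-c/\e}+C\kappa(z)\le C\kappa(z).
\]
In the last step we used $\kappa\ge c\e^{5/3}$.

Normalize the solution by $X(-1)=A(-1)$. Then $(\log(X/A))'=d+q_1$ and
\eqref{eq:kappa} give
\begin{equation}\label{eq:left}
X=Ae^{\cO(\Omega)},\qquad Y/X=m_0+d-q_2=m_0\big(1+\cO(\omega(\delta))\big).
\end{equation}

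\subsection{Analysis in the scaling region}
On $|z|\le1$ the function $q$ need not be integrable, so we use \eqref{eq:imp}.
Here $g/g(0)=1+\cO(\omega(\delta))$. Thus $(x,gx_z/g(0))$ solves a linear system
whose coefficients are within $\cO(\omega(\delta))$ of those of the Airy system.
By the normalization, \eqref{eq:left} and Gronwall's inequality,
\begin{equation}\label{eq:mid}
(X,Y)=(A,A')+\cO(\omega(\delta)),\qquad|z|\le1 .
\end{equation}

\subsection{Analysis in the elliptic region}
For $z\ge1$ put $\gamma=i(X\overline{\cA'}-\widetilde Y\overline\cA)$. The
Wronskian identity gives $X=\re(\gamma\cA)$ and $\widetilde Y=\re(\gamma\cA')$.
By \eqref{eq:XYt},
\begin{equation}\label{eq:gamma}
\gamma'=i\big(q_1X\overline{\cA'}-(q_3X-q_1\widetilde Y)\overline\cA\,\big).
\end{equation}
We have $|\cA|\le Cz^{-1/4}$ and $|\cA'|\le Cz^{1/4}$, so Lemma~\ref{lem:split}
yields $|\gamma'|\le C\kappa|\gamma|$. By \eqref{eq:mid},
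$\gamma(1)=1+\cO(\omega(\delta))$. By \eqref{eq:kappa}, the continuous logarithm
of $\gamma$ therefore satisfies
\begin{equation}\label{eq:right}
|\log\gamma|\le C\Omega(\e).
\end{equation}

\subsection{Completing the proof of Theorem \ref{thm:upper}}
For $z\le1$, item (1) follows from \eqref{eq:left} and \eqref{eq:mid}, since
$A,A'>0$ there. For $z\ge1$ it follows from \eqref{eq:right}, because
$Y=\re(\gamma(\cA'-q_2\cA))$ and $q_2\cA/\cA'=\cO(\omega(\delta))$.

For item (2), apply Lemma~\ref{lem:branch} with $u=g^{-1/2}\gamma\cA$ and
$m=\e^{1/3}g(\cA'/\cA-q_2)$. Since $\sqrt\mu=\e^{1/3}gz^{1/2}$, we obtain
\begin{equation}\label{eq:phigamma}
\varphi=\arg\gamma+\cO(z^{-3/2}).
\end{equation}
At $t=b$ the last term is $\cO(\e)$. All constants depend only on the quantities
named in the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
For $z\ge1$ put $F(z,\psi)=(\re(e^{i\psi}\cA(z)))^2$ and $P=\partial_zF$. By
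\eqref{eq:airy},
\begin{equation}\label{eq:FP}
\begin{gathered}
|F|+|F_\psi|\le Cz^{-1/2},\qquad|P|+|P_\psi|\le C,\qquad|P_z|\le Cz^{1/2},\\
P=\cos(\tfrac43z^{3/2}+2\psi)+\cO(z^{-3/2}).
\end{gathered}
\end{equation}
Consider a model with $H=0$ for $\zeta\le\delta$. We use \eqref{eq:gamma} with
the trivial splitting $q_1=q$, $q_2=q_3=0$. Then \eqref{eq:phigamma} holds with
an absolute constant, and $\psi=\arg\gamma$ satisfies
\begin{equation}\label{eq:psi}
\psi'=2qXY/|\gamma|^2=q\,P(z,\psi),\qquad\psi(1)=0 .
\end{equation}

\begin{lemma}\label{lem:bump}
Fix $r\in(0,\frac12]$ and a sign $\pm$. For all sufficiently small $\e$ there is
a Lipschitz function $H$, supported in $[\delta,r]$, such that
\begin{gather*}
|H(\zeta_1)-H(\zeta_2)|\le C\omega(|\zeta_1-\zeta_2|),\qquad
|H|+|G|\le C\omega(\delta),\\
\pm\psi(r/\delta)\ge c\,\Omega(\e).
\end{gather*}
Here $c$ and $C$ are absolute constants.
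\end{lemma}
\begin{proof}
Assume $\omega(\delta)\le1$. Put $\ell(z)=\delta z^{-1/2}$ and
$\chi(z)=\max(0,\min(1,z-1,r/\delta-z))$. Solve
\[
\psi'=\pm\chi\kappa P(z,\psi)^2,\qquad\psi(1)=0,
\]
and define $H(\delta z)=\pm\chi(z)\,\omega(\ell(z))\,P(z,\psi(z))$. Then
$q=\pm\chi\kappa P$, so $\psi$ is the solution of \eqref{eq:psi}. Note that
$|\psi'|\le C/z$.

\emph{The modulus of $H$.} Concavity gives $\ell\omega'(\ell)\le\omega(\ell)$
almost everywhere. With \eqref{eq:FP} we get $|H|\le C\omega(\ell)$ and
$|dH/d\zeta|\le C\omega(\ell)/\ell$. It suffices to consider
$\delta\le\zeta_1<\zeta_2$. Put $h=\zeta_2-\zeta_1$ and
$\ell_1=\ell(\zeta_1/\delta)$. If $h\ge\ell_1$, both values of $H$ are
$\cO(\omega(h))$. If $h<\ell_1$, then $\ell\asymp\ell_1$ between the two points,
and the difference is at most $Ch\omega(\ell_1)/\ell_1\le C\omega(h)$.

\emph{The size of $G$.} We have
\[
G(\delta z)=\int_1^zq
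=\pm\int_1^z\chi\kappa\Big(\frac{d}{ds}F(s,\psi(s))-F_\psi\psi'\Big)ds .
\]
The supremum and total variation of $\chi\kappa$ are $\cO(\omega(\delta))$, and
$|F_\psi\psi'|\le Cs^{-3/2}$. Integrating the first term by parts gives
$|G|\le C\omega(\delta)$.

\emph{The phase shift.} There is an absolute $K\ge2$ such that, for $z\ge K$,
the derivative of $\frac43z^{3/2}+2\psi$ lies between $z^{1/2}$ and $3z^{1/2}$.
Increasing $K$, we get from \eqref{eq:FP} that $\int_Z^{2Z}P^2dz\ge cZ$ for all
$Z\ge K$. Summing over dyadic intervals and using \eqref{eq:concave}, we find
for small $\e$ that
\[
\pm\psi(r/\delta)\ge c\int_K^{r/(4\delta)}\kappa\,dz
=2c\int_{2\e/\sqrt r}^{\delta/\sqrt K}\frac{\omega(\ell)}\ell\,d\ell
\ge\frac{2c}{\sqrt K}\int_{\e^{5/6}}^{\delta}\frac{\omega(\ell)}\ell\,d\ell .
\]
The last integral is at least $\Omega(\e)/2$, because $\omega$ is nondecreasing.
\end{proof}

We now choose $\e_1>\e_2>\cdots$ from the given sequence. Put
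$\delta_j=\e_j^{2/3}$ and $\delta_0=\frac12$. Let $H_j,G_j$ be given by
Lemma~\ref{lem:bump} with $r=\delta_{j-1}$, $\e=\e_j$ and sign $(-1)^j$. Let
$\varphi_j(\e)$ be the phase error at $\zeta=1$ of the model defined by
$H_1+\dots+H_j$. Let $c_0$ be one third of the constant $c$ of the lemma. We
claim that every sufficiently small $\e_j$ satisfies
\begin{enumerate}
\item[(i)] $\omega(\delta_j)\le\frac12\omega(\delta_{j-1})$;
\item[(ii)] $(-1)^j\varphi_j(\e_j)\ge2c_0\Omega(\e_j)$;
\item[(iii)] $|\varphi_j(\e_i)-\varphi_{j-1}(\e_i)|\le2^{-j}c_0\Omega(\e_i)$
for $i<j$.
\end{enumerate}
Condition (i) is clear. In the variable $\xi=S=\frac23\zeta^{3/2}$, equation
\eqref{eq:phi} becomes
\begin{equation}\label{eq:phixi}
\frac{d\varphi}{d\xi}=\frac{1+4H}{6\xi}\cos(2\xi/\e+2\varphi).
\end{equation}
On $\delta_{j-1}\le\zeta\le1$ this involves only the Lipschitz function
$H_1+\dots+H_{j-1}$, which is already fixed. Lemma~\ref{lem:osc} and
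\eqref{eq:phigamma} therefore give
$\varphi_j(\e_j)=\psi(\delta_{j-1}/\delta_j)+\cO(\e_j)$, with a constant
independent of $\e_j$. Since $\e=o(\Omega(\e))$, (ii) follows. For fixed $\e$,
equation \eqref{eq:imp} shows that the phase error at $\zeta=1$ depends
continuously on $G$ in the supremum norm. As $|G_j|\le C\omega(\delta_j)$, this
gives (iii).

Put $H=\sum H_j$, so that $G=\sum G_j$. The $H_j$ are supported in
nonoverlapping intervals and vanish at their endpoints. Hence
$H\in C^{0,\omega}$. By (i),
\[
|G(\zeta)|\le C\sum_{\delta_j\le\zeta}\omega(\delta_j)\le C\omega(\zeta),
\qquad|G'(\zeta)|\le C\omega(\zeta)/\zeta\qquad(\zeta>0).
\]
For $0\le\zeta_1<\zeta_2$, use the first bound if $\zeta_2\ge2\zeta_1$ and the
second otherwise. This shows $G\in C^{0,\omega}$. By \eqref{eq:gH}, the model
defined by $H$ is in $C^{1,\omega}$ and is affine near $b$. It has
$\frac12\le\mu'\le2$ if $\e_1$ is small. Its phase error at $\e_i$ is
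$\lim_j\varphi_j(\e_i)$, so (ii) and (iii) finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:ae}}
We may assume $p\le2$. Let $v=-V$ on $U$, and extend $v$ continuously to $\R$
with slope $c$. For $L\in\mathbb N$ put
\[
Z_L=\{s\in U:\ v(t)-v(s)\le L(t-s)\text{ for all }t\ge s\}.
\]
Every point of $U$ at which $v$ is differentiable lies in some $Z_L$. Fix $L$,
and put $S_s(t)=\int_s^t\sqrt{v-v(s)}$. For $s\in Z_L$ and $j\ge1$ define
\[
\cT_jh(s)=\sup\frac1r\Big|\int_\Gamma e^{2iS_s(t)/\e}h(t)\,dt\Big| .
\]
The supremum is over all $r\in2^{\mathbb Z}$, all intervals
$\Gamma\subset[s+r,s+2r]$, and all $\e$ with $2^j\le r^{3/2}/\e<2^{j+1}$. The
following estimate is proved in Appendix~\ref{app:max}.

\begin{lemma}\label{lem:max}
For $1<p\le2$ there is $\sigma>0$ with
$\|\cT_jh\|_{L^p(Z_L)}\le C2^{-\sigma j}\|h\|_{L^p(\R)}$.
\end{lemma}

Let $f=v'\mathbf 1_U$. By the lemma, almost every $s\in Z_L$ is a point of
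differentiability with $\sum_j\cT_jf(s)<\infty$. Fix such an $s$ and put
$k=v'(s)>0$. Fix also $r_0\in2^{\mathbb Z}$ with $s+r_0\in U$, and a large $K$.
Put $t_K=k^{-1/3}\delta K$.

\emph{Up to $t_K$.} The scaling $t=k^{-1/3}\delta z$ gives
$x_{zz}+p_\e(z)x=0$, where $p_\e(z)\to z$ locally uniformly. Normalize $(x,x_z)$
to have length one at $z=0$. Every subsequential limit solves $x_{zz}+zx=0$ and
has $x,x_z\ge0$ on $z\le0$. It is thus bounded there, and so it is a positive
multiple of $A$. Hence the normalized solution converges, locally in $C^1$, to
a positive multiple of $A$. The angle $\theta$ passes through the same quadrants
as the continuous argument of $x-ix_z$. Therefore $\varphi(t_K,\e)$ converges to
the phase error of the Airy solution at $z=K$, which is $\cO(K^{-3/2})$ by
\eqref{eq:phigamma}.

\emph{From $t_K$ to $r_0$.} Cover this range by intervals $[r,2r]$ with
$r\in2^{\mathbb Z}$ and $t_K/2\le r\le r_0/2$. On each of them $\mu_s$ is
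increasing and $cr\le\mu_s\le2Lr$. By Lemma~\ref{lem:osc}, the oscillation of
$\varphi$ there is at most $C\cT_jf(s)$, where
$j=\lfloor\log_2(r^{3/2}/\e)\rfloor$. Distinct $r$ give distinct $j$. All of
these are at least some $j(K)$ which is independent of $\e$ and tends to
infinity with $K$.

\emph{Beyond $r_0$.} Here the oscillation of $\varphi$ is $o(1)$, by
Lemma~\ref{lem:osc}.

Altogether,
\[
\limsup_{\e\to0}|\varphi(b-s,\e)|\le CK^{-3/2}+C\sum_{j\ge j(K)}\cT_jf(s).
\]
Let $K\to\infty$. The statement about energies follows because $V$ maps null
sets to null sets. \qed

\subsection{Proof of Theorem \ref{thm:smooth} (1)}
Put $N=2M$ and $\tau=|t|+\delta$. Primes now denote $t$-derivatives. Let $\cD$
stand for any product of at most $M$ factors $\e\partial_\e$ and $\partial_E$,
including the empty product. We write $f=\cO_*(h)$ if $|\cD f|\le Ch$ for all
such $\cD$. A function is called \emph{smooth} in some variables if all its
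derivatives in those variables have $M$ jointly continuous derivatives in $E$.
Put
\[
\cR_\mu(m)=\e m'+m^2+\mu .
\]

\begin{lemma}\label{lem:quasi}
For small $\e$ there is a function $m$, of class $C^1$ on each of $[a,0]$ and
$[0,b]$, with values $m_-$ and $m_+$ at $t=0$, such that the following holds
with $\cR=\cR_\mu(m)$.
\begin{enumerate}
\item $m=\cO_*(\tau^{1/2})$ and $\cR=\cO_*(\e^{N+1}\tau^{-(N+1)/2})$. On
$[a,0]$, $m$ is real and $m\ge c\tau^{1/2}$. On $[0,b]$,
$\im m\ge c\tau^{1/2}$.
\item $m_-=\re m_+-\im m_+\tan\vartheta_0$, where $\vartheta_0=-\pi/3+\cO_*(\e)$.
\item On each $[t_0,b]$ with $t_0>0$, the functions $m$ and $\cR$ are smooth in
$\e\ge0$, and $m=i\sqrt\mu$ at $\e=0$. Moreover, with coefficients $c_n$ that
are $C^M$ in $E$,
\[
\vartheta_1(t):=\vartheta_0+\frac1\e\int_0^t\im m
=\frac{S}{\e}-\frac\pi4+\sum_{n=1}^Mc_n(t,E)\e^n+\cO_*(\e^{M+1/3}).
\]
\end{enumerate}
\end{lemma}
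\begin{proof}
\emph{The outer expansion.} Let $T$ be the Taylor polynomial of $\mu$ of degree
$N$ at $t=0$, with its nonlinear terms multiplied by a cutoff equal to one near
$0$. If the cutoff has small support, then $T/t>0$ on $I\times D$. Define
$a_0[\mu]=\sqrt{-\mu}$ for $t<0$, $a_0[\mu]=i\sqrt\mu$ for $t>0$, and
\[
2a_0a_n=-a_{n-1}'-\sum_{0<k<n}a_ka_{n-k}.
\]
Define $a_n[T]$ in the same way, and put $d_n=a_n[\mu]-a_n[T]$. We have
$\partial_t^k(\mu-T)=\cO_*(|t|^{N+1-k})$ for $k\le N+1$. By induction, for
$n+k\le N+1$,
\begin{equation}\label{eq:an}
\partial_t^ka_n=\cO_*\big(|t|^{\frac12-\frac{3n}2-k}\big),\qquad
\partial_t^kd_n=\cO_*\big(|t|^{N+\frac12-\frac{3n}2-k}\big).
\end{equation}
Put $W=\sum_{n=0}^N\e^na_n[T]$ and $d=\sum_{n=0}^N\e^nd_n$.

\emph{The inner solution.} We choose $\zeta_*=\sum_{n=0}^M\e^{2n}\zeta_n(t,E)$,
smooth in $t$, such that
\begin{equation}\label{eq:cherry}
\zeta_*\zeta_*'^2+\tfrac12\e^2\{\zeta_*,t\}=T+\cO_*(\e^{N+2}),
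\end{equation}
where $\{\cdot,t\}$ is the Schwarzian derivative. To do so, take for $\zeta_0$
the Langer variable of $T$. In the variable $\zeta_0$, each later equation has
the form $\zeta_n+2\zeta_0\,d\zeta_n/d\zeta_0=h_n$, with $h_n$ smooth and
already known. It is solved by $\zeta_n=\int_0^1h_n(s^2\zeta_0)\,ds$.

The function $u_*=\zeta_*'^{-1/2}\cA(\zeta_*/\delta)$ solves \eqref{eq:main}
with $\mu$ replaced by the left side of \eqref{eq:cherry}. Put
$m_*=\e u_*'/u_*$ for $t\ge0$, and $m_*=\e\re u_*'/\re u_*$ for $t\le0$. Then
$\cR_T(m_*)=\cO_*(\e^{N+2})$. By \eqref{eq:airy} and the Wronskian identity,
$m_*$ satisfies the upper and lower bounds claimed for $m$ in item (1). It
satisfies item (2) with $\vartheta_0=\arg u_*(0)$, since
$\zeta_*(0)=\cO_*(\e^2)$.

For $|t|\ge\delta$ put $\widehat\e=\e|t|^{-3/2}\le1$. Since
$\e^2=|t|^3\widehat\e^{\,2}$, on either side of $t=0$ the positive function
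$\zeta_*/t$ is smooth in $(t,\widehat\e)$, up to $t=0$ and $\widehat\e=0$. By
\eqref{eq:airy}, so is $|t|^{-1/2}m_*$. Expand the latter in $\widehat\e$. The
formal solution of $\cR_T=0$ with leading term $a_0[T]$ is unique, so
\begin{equation}\label{eq:match}
m_*-W=\cO_*(|t|^{1/2}\widehat\e^{\,N+1}).
\end{equation}

\emph{Combining the two.} Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and
$\chi=1$ on $[2,\infty)$. Define
\[
m=m_*+\chi(|t|/\delta)\,d .
\]
Item (2) is unaffected. The added term is $\cO_*(|t|^{N+1/2})$. This gives the
upper bound on $m$, and the lower bounds near $t=0$. Elsewhere
$m=a_0[\mu]+\cO(\e)$. For $|t|\le2\delta$, \eqref{eq:an} gives
$\cR=\cO_*(\delta^{N+1})$, as required. For $|t|\ge2\delta$,
\[
\cR=\cR_T(m_*)+\big[\cR_\mu(W+d)-\cR_T(W)\big]+2(m_*-W)d .
\]
The bracket is a polynomial in $\e$ containing only powers $\e^n$ with $n>N$. By
\eqref{eq:an}, their coefficients are $\cO_*(|t|^{N+1-3n/2})$. With
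\eqref{eq:match} we get $\cR=\cO_*(|t|^{N+1}\widehat\e^{\,N+1})$, which proves
item (1).

\emph{The phase.} The first assertions of item (3) follow from the construction.
For $t>0$, $d_n$ is real when $n$ is odd. Hence
\[
\vartheta_1(t)=\arg\cA(\zeta_*/\delta)
+\sum_{n\le N,\ n\text{ even}}\e^{n-1}\int_0^t\chi(s/\delta)\im d_n(s)\,ds .
\]
On $[t_0,b]$ the first term is $\e^{-1}\int_0^t\sqrt T-\pi/4$ plus a smooth
function of $\e$ vanishing at $0$. For even $n$ the number
$p_n=N+\frac32-\frac{3n}2$ is nonzero, and $\e^{n-1}\delta^{p_n}=\delta^N$. By
\eqref{eq:an}, the $n$th term is therefore $\cO_*(\delta^N)$ if $p_n<0$, and it
is $\e^{n-1}\int_0^t\im d_n+\cO_*(\delta^N)$ if $p_n>0$. Since
$\im d_0=\sqrt\mu-\sqrt T$ and $\delta^N\le\e^{M+1/3}$, item (3) follows.
\end{proof}

\emph{The hyperbolic side.} On $[a,0]$ the difference $\Delta=y/x-m$ solves
\[
\Delta'=-\e^{-1}\big((2m+\Delta)\Delta+\cR\big),\qquad\Delta(a)=\cO_*(1).
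\]
Here $2m+\Delta\ge c\tau^{1/2}$ and $\cR=\cO_*(\tau^{1/2}\delta^{N+1/2})$. Put
$\varsigma(t)=\e^{-1}\int_a^t\tau^{1/2}$. Variation of constants gives the
undifferentiated case of
\begin{equation}\label{eq:Delta}
|\cD\Delta|\le C\big(e^{-c\varsigma}+\delta^{N+1/2}\big).
\end{equation}
It follows that $y/x\ge c\tau^{1/2}$ on $[a/2,0]$. The same holds on $[a,a/2]$,
by the equation $\e(y/x)'=|\mu|-(y/x)^2$ and the positive initial slope.

We prove \eqref{eq:Delta} by induction on the order of $\cD$. The equation for
$\cD\Delta$ is linear, with coefficient $-2\e^{-1}y/x$. The right side of
\eqref{eq:Delta} is at most $C\tau^{1/2}$. By the induction hypothesis, the
forcing is thus at most $C\e^{-1}\tau^{1/2}(e^{-c\varsigma}+\delta^{N+1/2})$.
This gives \eqref{eq:Delta} with a smaller $c$. As $\varsigma(0)\ge c/\e$, we
conclude that $\Delta(0)=\cO_*(\delta^{N+1/2})$.

\emph{The elliptic side.} On $[0,b]$ define $u$ by $x=\re u$, $y=\re(mu)$. Then
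\[
\e u'=mu+i\re(\cR u)/\im m .
\]
Write $\arg u=\vartheta_1+\psi$, with $|\arg u(0)|<\pi/2$. By item (2) of the
lemma, $\tan\arg u(0)-\tan\vartheta_0=-\Delta(0)/\im m_+$. Hence
$\psi(0)=\cO_*(\delta^N)$. Moreover,
\begin{equation}\label{eq:psi2}
\psi'=\re\big(\beta(1+e^{2i(\vartheta_1+\psi)})\big),\qquad
\beta=\frac{\cR}{2\e\im m}=\cO_*(\e^{2M}\tau^{-M-1}).
\end{equation}
Put $\lambda=\tau^{3/2}/\e\ge1$. Then $\vartheta_1=\cO_*(\lambda)$ and
$\int_0^b|\beta|\le C\delta^N$. Let $\cD$ have order $k\le M$, and suppose that
the derivatives of $\psi$ of lower order are bounded. The chain rule gives
\[
|(\cD\psi)'|\le C|\beta||\cD\psi|+C\e^{2M}\tau^{-M-1}\lambda^k
\le C|\beta||\cD\psi|+C\e^M\tau^{M/2-1}.
\]
By induction and Gronwall's inequality, $\psi=\cO_*(\e^M)$. More precisely, for
every fixed $t_0>0$,
\[
\limsup_{\e\to0}\ \sup_E\ \e^{-M}|\cD\psi(t_0)|\le Ct_0^{M/2}.
\]

On $[t_0,b]$, every term of $(\cD\psi)'$ is $\cO(\e^{M+1})$, with one exception.
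It occurs when $k=M$ and each derivative produces a separate factor from
$e^{2i\vartheta_1}$. By item (3) of the lemma, that term equals
$\e^M\re(h(t,E)e^{2iS/\e})+\cO(\e^{M+1})$, with $h$ continuous. Its integral is
$o(\e^M)$ by the Riemann--Lebesgue lemma, uniformly in $E$ by compactness.
Letting $t_0\to0$, we obtain $\cD\psi(b)=o(\e^M)$.

\emph{Conclusion.} Define $\phi_1,\phi_2,\rho$ by
\[
\arg u(b)=\Theta+\phi_1,\qquad
m(b)=i\sqrt{\mu(b,E)}\,(1+\rho)e^{i(\phi_2-\phi_1)},
\]
with $\rho$ and $\phi_2-\phi_1$ small. Then \eqref{eq:rep} holds. Each of the
three functions has the form $\sum_{n=1}^Mc_n(E)\e^n+R$, with $c_n\in C^M$ and
$\cD R=o(\e^M)$ uniformly. Hence $\partial_\e^k\partial_E^lR=o(\e^{M-k})$ for
$k+l\le M$, and $R$ extends by zero to a $C^M$-function. The same argument in
the variable $\e^{1/3}$ proves Remark~\ref{rem:third}, since $3M-2\ge M$. \qed

\subsection{Proof of Theorem \ref{thm:smooth} (2)}
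Let $\mathcal X$ be the Banach space of real $C^{2M-1,\alpha}$-functions
$Q(\xi)$ supported in $[\frac14,\frac12]$. The model defined by
$H=\frac32\xi Q$ is in $C^{2M,\alpha}$, by \eqref{eq:gH}. Let $\Phi(\e,Q)$ be
its phase error at $b$, that is, at $\xi=2/3$.

The coefficient in \eqref{eq:phixi} is now $\frac1{6\xi}+Q$. At $\xi=\frac14$,
the value of $\varphi$ is $\cO(\e)$ and does not depend on $Q$. One integration
by parts shows that $\varphi=\cO(\e)$ on $[\frac14,\frac23]$. It also shows that
the integral of $(\frac1{6\xi}+Q)\sin(2\xi/\e+2\varphi)$ over any subinterval is
$\cO(\e)$. The variational equation then gives, uniformly for $Q$ in bounded
sets,
\begin{equation}\label{eq:var}
\partial_Q\Phi(\e,Q)h=\int h(\xi)\cos(2\xi/\e)\,d\xi+\cO(\e\|h\|_\infty).
\end{equation}

Let $\e_n=1/(3\pi n)$, so that $S(b)/\e_n=2\pi n$. Let $L_n(Q)$ be the divided
difference of $\Phi(\cdot,Q)$ at the nodes $\e_n,\dots,\e_{n+M}$. It is
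continuous in $Q$, and each of its $M+1$ weights has modulus $\asymp n^{2M}$. If
\eqref{eq:rep} holds, then
\[
\tan\big(\Phi-\tfrac\pi4\big)
=(1+\rho)\frac{\sin(\phi_2-\pi/4)}{\cos(\phi_1-\pi/4)}\qquad\text{at }\e=\e_n .
\]
Since $\Phi\to0$, the numbers $\Phi(\e_n,Q)$ with $n$ large are values of a
function that is $C^M$ up to $\e=0$. Hence $\sup_n|L_n(Q)|<\infty$.

Suppose this were true for every $Q\in\mathcal X$. By Baire's theorem, the $L_n$
would be uniformly bounded on a ball with some centre $Q_0$. By linear
independence, there is $\chi\in C_c^\infty(\frac14,\frac12)$ with $\int\chi=1$
and $\int\chi(\xi)\cos(6\pi j\xi)\,d\xi=0$ for $1\le j\le M$. Put
\[
h_n=\eta\,n^{1-2M-\alpha}\chi(\xi)\cos(6\pi n\xi).
\]
For a small fixed $\eta>0$, all $Q_0+h_n$ lie in the ball. By \eqref{eq:var},
for $0\le j\le M$,
\[
\Phi(\e_{n+j},Q_0+h_n)-\Phi(\e_{n+j},Q_0)
=\tfrac12\eta\,n^{1-2M-\alpha}\big(\mathbf 1_{\{j=0\}}+\cO(1/n)\big).
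\]
Thus $|L_n(Q_0+h_n)-L_n(Q_0)|\ge cn^{1-\alpha}\to\infty$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:BS}}
Fix $E>\min V$. Apply Section~\ref{sec:wkb} to the solution decaying at
$-\infty$ and, after reflecting $t$, to the solution decaying at $+\infty$. Let
$\theta_\pm$ and $\varphi_\pm$ be the resulting angles and phase errors at the
minimum point of $V$. By Sturm oscillation theory, $E-E_n$ has the same sign as
$\theta_-+\theta_+-n\pi$. (Passing from the ordinary Pr\"ufer angle to $\theta$
is an odd increasing map commuting with translation by $\pi$, so it preserves
this sign.) Since $\theta_-+\theta_+=\pi J(E)/\e-\pi/2+\varphi_-+\varphi_+$,
\begin{equation}\label{eq:count}
\mathcal N(E,\e)=\Big\lfloor\frac{J(E)}\e+\frac12
+\frac{\varphi_-+\varphi_+}\pi\Big\rfloor,
\end{equation}
and the expression inside the brackets equals $n+1$ at $E=E_n$. Items (1) and
(3) now follow from Theorems~\ref{thm:upper} and \ref{thm:ae}.

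For item (2), note that $\Omega$ is continuous and $o(\log(1/\e))$. For large
$n$ we can thus choose $\e_n\sim1/n$ with
\[
1/\e_n=n+\tfrac12+\tfrac{c_0}{2\pi}\Omega(\e_n).
\]
The function $\Omega$ changes by a bounded amount when $\e$ changes by a bounded
factor. So if $\Omega$ is unbounded, we may first pass to a subsequence with
$\Omega(\e_n)\to\infty$. Theorem~\ref{thm:lower} gives a model $\mu$ with
$\varphi(b,\e_n)\le-c_0\Omega(\e_n)$ along a further subsequence.

Extend $-\mu$ from $(-\infty,b]$ to a single well $V$ which is smooth on
$[b,\infty)$, and affine on an open half-line containing its positive zero. As
$S(b)=\frac23<\pi$, we can arrange that $J(0)=1$. At $E=0$,
Lemma~\ref{lem:osc} and \eqref{eq:phigamma} give $\varphi_+=\cO(\e)$ and
$\varphi_-=\varphi(b,\e)+\cO(\e)$. Then \eqref{eq:count} yields
$\mathcal N(0,\e_n)\le n$, that is, $E_n>0$. Both inequalities follow, with
$c=c_0/(2\pi)$. Finally, item (1) gives $\mathcal N(E,\e_n)>n$ for each fixed
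$E>0$ and large $n$. Hence $E_n\to0$. \qed

\section{Discussion and future work}\label{sec:disc}

Away from a turning point, absolute continuity of $\mu$ is enough for the WKB
phase (Lemma~\ref{lem:osc}). On the Airy scale, differentiability at the turning
point is enough. Theorem~\ref{thm:lower} shows that these two approximations can
both be valid and still fail to match. The obstruction comes from the roughly
$\log(1/\e)$ dyadic scales between them.

We have not determined how large, in Hausdorff dimension, the set of exceptional
energies of a $C^1$ potential can be. Nor do we know whether
Theorem~\ref{thm:ae} holds for $p=1$, or without the lower bound on $|V'|$. It
would also be natural to look for the analogue of \eqref{eq:Omega} at degenerate
turning points and near the bottom of a well, where \cite{KS2} treats smooth
potentials.

\appendix
\section{Proof of Lemma \ref{lem:max}}\label{app:max}

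Put $\Lambda=2^j$, and let $\cT_{j,r}$ be defined like $\cT_j$ but with $r$
fixed. For $s\in Z_L$ and $t\in[s+r,s+2r]$ we have $v(t)-v(s)\asymp r$. Hence
$S_s'/\e$ is increasing and $\asymp\Lambda/r$ there. Let $\mathcal M$ be the
Hardy--Littlewood maximal operator. Since $\cT_jh\le C\mathcal Mh$, the
sublinear operators $\cT_j$ are uniformly of weak type $(1,1)$. By Marcinkiewicz
interpolation, it suffices to treat $p=2$.

\emph{One scale.} We claim that
\begin{equation}\label{eq:one}
\|\cT_{j,r}h\|_2\le C\Lambda^{-1/4}\|h\|_2 .
\end{equation}
By continuity, the supremum can be restricted to countably many choices of $\e$
and $\Gamma-s$. It is thus enough to bound the linear operator $\mathsf T$
obtained from measurable choices $\e(s)$ and $\Gamma(s)$. The kernel of
$\mathsf T\mathsf T^*$ is
\[
K(s,s')=\frac1{r^2}\int_{\Gamma(s)\cap\Gamma(s')}e^{2i\Psi}dt,\qquad
\Psi=\frac{S_s}{\e(s)}-\frac{S_{s'}}{\e(s')} .
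\]
It vanishes for $|s-s'|>r$. For $s\ne s'$, factor $\Psi'=\alpha\beta$, where
\[
\alpha=\frac{\sqrt{v(t)-v(s)}}{\e(s')},\qquad
\beta=\frac{\e(s')}{\e(s)}-\sqrt{\frac{v(t)-v(s')}{v(t)-v(s)}} .
\]
Both factors are monotone in $t$, and $\alpha\asymp\Lambda/r$. Almost
everywhere,
\[
|\beta'|=\frac{|v(s)-v(s')|\,v'(t)}{2(v(t)-v(s))^{3/2}(v(t)-v(s'))^{1/2}}
\ge\frac{c|s-s'|}{r^2}.
\]
For $\eta>0$, the set $\{|\beta|<\eta\}$ is therefore an interval of length at
most $C\eta r^2/|s-s'|$. Its complement consists of at most two intervals. On
each of them the supremum and total variation of $1/\Psi'$ are at most
$Cr/(\Lambda\eta)$, and we integrate by parts. The choice
$\eta=(|s-s'|/(r\Lambda))^{1/2}$ gives
\[
|K(s,s')|\le C(\Lambda r|s-s'|)^{-1/2}.
\]
Schur's test now yields $\|\mathsf T\mathsf T^*\|\le C\Lambda^{-1/2}$, which
proves \eqref{eq:one}.

\emph{All scales.} Let $\mathbb E_r$ denote averaging over the dyadic intervals
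of length $r$. Put $r'=r\Lambda^{-2}$, and write
\[
h=\mathbb E_rh+(h-\mathbb E_{r'}h)+(\mathbb E_{r'}-\mathbb E_r)h .
\]
On $\Gamma$, the first part is constant on each of at most two intervals, with
values at most $C\mathcal Mh(s)$ in modulus. Integration by parts gives
$\cT_{j,r}\mathbb E_rh\le C\Lambda^{-1}\mathcal Mh$.

The second part has mean zero on each dyadic interval of length $r'$. If such an
interval lies in $\Gamma$, the exponential varies by at most $C/\Lambda$ on it.
At most two further intervals meet $\Gamma$, and on these we use H\"older's
inequality. Thus
\[
\cT_{j,r}(h-\mathbb E_{r'}h)\le C\Lambda^{-1}\mathcal Mh
+C\Lambda^{-2/3}\big(\mathcal M|h|^{3/2}\big)^{2/3}.
\]
These two bounds do not depend on $r$, and their $L^2$-norms are at most
$C\Lambda^{-2/3}\|h\|_2$.

For the third part we use \eqref{eq:one} and the orthogonality of martingale
differences. Each difference occurs for $2j$ values of $r$, so
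\[
\Big\|\sup_r\cT_{j,r}(\mathbb E_{r'}-\mathbb E_r)h\Big\|_2^2
\le C\Lambda^{-1/2}\sum_r\|(\mathbb E_{r'}-\mathbb E_r)h\|_2^2
\le Cj\Lambda^{-1/2}\|h\|_2^2 .
\]
Altogether $\|\cT_jh\|_2\le C2^{-j/5}\|h\|_2$. \qed

\end{document}
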